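\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pat}{Pat}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{On Ekedahl--Oort types of Fermat quotient curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $d$ be a positive integer not divisible by a prime $p$.  Pries
  and Ulmer found the Ekedahl--Oort type of the Fermat quotient curve
  $y^d=x(1-x)$ in characteristic $p$ by translating among three
  classifications of $BT_1$ group schemes.  We give a short proof of
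  their formula which needs no such translation.  On sums of
  eigenlines in de Rham cohomology, $F$ acts as an ``and'' and
  $V^{-1}$ acts as an ``or,'' and these are the two rules that define
  the lexicographic order on words.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic
$p>0$.  The first de Rham cohomology group $M$ of a curve of genus $g$
over $k$ carries operators $F$ and $V$ which make it the Dieudonn\'e
module of the $p$-torsion of the Jacobian \cite{Oda69}.  Its
isomorphism class is recorded by a sequence of integers
$[\psi_1,\dots,\psi_g]$, the \emph{Ekedahl--Oort type}, or E--O type
\cite{Oort01}.

This sequence is known for hyperelliptic curves in characteristic $2$
\cite{EP13} and for Hermitian curves \cite{PW15}.  The main theorem of
Pries and Ulmer \cite[Thm.~7.3]{PU21} gives it for the Fermat quotient
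$\CC_d:y^d=x(1-x)$.  The purpose of this paper is to give a simpler
proof of their result, stated below as Theorem~\ref{thm:main}, for all
$p$ and all $d$ prime to $p$.

The original proof starts from a decomposition of $M$ into eigenlines
$H_a$ \cite[Prop.~5.4]{PU22} and then has three stages.  First, $M$ is
identified with the module attached to a permutation, and so with a
sum of Kraft's modules attached to cyclic words \cite[Thm.~5.5]{PU22}.
Second, a filtration of such a sum is written down and shown to be the
canonical one.  It is stable because of isomorphisms between its
blocks, and it is coarsest because of the way high powers of words act
on those blocks \cite[\S3.5]{PU21}.  Third, the numerical type of the
filtration is converted, using duality, into the sequence
$[\psi_1,\dots,\psi_g]$ \cite[\S4]{PU21}.

We keep the eigenlines and replace the three stages with one induction
and a count of dimensions.  The idea is to evaluate \emph{every} word
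in $F$ and $V^{-1}$ on $M$, whatever its length and whether or not it
comes from a summand of $M$.  A sum of eigenlines is given by a set
$A\subset\Z/d\Z$ of indices, and there is a fixed set $S_f$ such that
\[F:\ A\mapsto p\,(A\cap S_f)\qquad\text{and}\qquad
  V^{-1}:\ A\mapsto p\,(A\cup S_f).\]
Two words are compared lexicographically, one letter at a time, by the
same pair of rules.  Hence a word applied to $M$ selects exactly the
lines whose own words are no larger (Proposition~\ref{prop:words}).
Subspaces obtained in this way lie in every final filtration by
construction.  Thus there is no stability or minimality to check, and
we need no normal form for $M$, no maps between blocks, and no
canonical types.

Several ingredients are due to others.  The patterns of
Section~\ref{s:EO}, and the filtration we arrive at, are those of
\cite{PU21}.  The eigenlines come from \cite{PU22}; for similar
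descriptions of CM abelian varieties and of abelian covers branched at
three points, see \cite[\S4]{Zay13} and \cite[\S2]{Sch26}.  Attaching
subspaces to ordered words goes back to Gelfand and Ponomarev
\cite{GP68}, and formulas of the same shape as
Proposition~\ref{prop:words} occur for string modules; see
\cite{CB18}, and \cite{MY26} for the semilinear theory.  Binary
expansions are used to sort bases of $BT_1$ modules in \cite{Har09}
and \cite[\S2.2]{Hig18}.  No result of these papers is assumed here.

In Section~\ref{s:modules}, we state what we do assume: the standard
properties of de Rham cohomology and the definition of the E--O type.
In Section~\ref{s:FJ}, we construct the eigenlines and prove the two
rules.  In Section~\ref{s:EO}, we deduce the theorem and give
examples.

\section{Modules and words}\label{s:modules}
In this section, we fix notation for an arbitrary smooth, projective,
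connected curve $C$ of genus $g$ over $k$, with Jacobian $J$.

\subsection{De Rham cohomology}\label{ss:dR}
Put $M=H^1_{dR}(C)$ and $\Omega=H^0(C,\Omega^1_C)$.  Then $\Omega$ is
a subspace of $M$, and $M/\Omega=H^1(C,\OO_C)$ is dual to $\Omega$ by
Serre duality.  The space $M$ has a $p$-linear operator $F$ and a
$p^{-1}$-linear operator $V$ with
\begin{equation}\label{eq:Oda}
  \Ker F=\im V=\Omega,
\end{equation}
and with these operators it is the contravariant Dieudonn\'e module of
$J[p]$ \cite[\S5, Cor.~5.11]{Oda69}.  Automorphisms of $C$ act
$k$-linearly on $M$ and respect all of this structure.

\subsection{Words}
Words in the letters $f$ and $v$ act on subspaces $N\subset M$,
rightmost letter first, by
\[fN=F(N)\qquad\text{and}\qquad vN=V^{-1}(N).\]
We order the words of each length lexicographically, reading from the
left, with $f<v$.  This means that for a letter $u$ and words $t,w$ of
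equal length,
\begin{equation}\label{eq:lex}
\begin{aligned}
  ut\le fw&\iff u=f\ \text{ and }\ t\le w,\\
  ut\le vw&\iff u=f\ \text{ or }\ t\le w.
\end{aligned}
\end{equation}

\subsection{E--O types}\label{ss:EO}
A \emph{final filtration} is a flag
$0=M_0\subset M_1\subset\cdots\subset M_{2g}=M$, with $\dim M_i=i$,
such that each $fM_i$ and each $vM_i$ is again a member of the flag.
The \emph{E--O type} of $J[p]$ is obtained by choosing one and setting
\[\psi_i=\dim FM_i\qquad(1\le i\le g).\]
This is the definition of \cite{Oort01}, where such flags are shown to
exist, in the contravariant form used in \cite[\S4.2.1]{PU21}.  Since
$M$ is a member of the flag, so is $wM$ for every word $w$.

Starting from $\psi_0=0$, each step $\psi_i-\psi_{i-1}$ is $0$ or $1$.
As in \cite{PU21}, we write $\nearrow^m$ for $m$ consecutive steps
equal to $1$ and $\to^m$ for $m$ consecutive steps equal to $0$,
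allowing $m=0$.

\section{Fermat Jacobians}\label{s:FJ}
In this section, we describe $F$ and $V^{-1}$ when $C=\CC_d$ is the
smooth, projective model of $y^d=x(1-x)$ and $p\nmid d$.

The group $\Gamma$ of $d$-th roots of unity in $k$ acts on $\CC_d$ by
$(x,y)\mapsto(x,\zeta y)$.  Its order is prime to $p$, so its
representations over $k$ are sums of eigenspaces.  For $a\in\Z/d\Z$,
let $H_a\subset M$ be the eigenspace for the character
$\zeta\mapsto\zeta^a$.  Define subsets of $\Z/d\Z$ by
\[S_v=\{a\mid 0<a<d/2\},\qquad S_f=\{a\mid d/2<a<d\},\qquad
  S=S_f\cup S_v.\]
Multiplication by $p$ permutes $S$, since $S=\{a\mid 2a\ne0\}$.

The next statement is contained in \cite[Prop.~5.4]{PU22}.  We prove
it directly, without first computing the genus.

\begin{prop}\label{prop:lines}
  We have $M=\bigoplus_{a\in S}H_a$ and
  $\Omega=\bigoplus_{a\in S_v}H_a$, and each $H_a$ with $a\in S$ is a
  line.
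\end{prop}

\begin{proof}
  The functions $y^{d-1}$ and $1-2x$ have no common zero on the affine
  curve.  So that curve is smooth, and $\dd x/y^{d-1}$ generates its
  differentials.  Its coordinate ring has basis $1,y,\dots,y^{d-1}$
  over $k[x]$.  For $1\le a\le d$, its regular forms of character $a$
  are therefore the forms $\omega=h(x)\,y^{a-d}\,\dd x$ with
  $h\in k[x]$.

  At a point $P$ at infinity, $x$ has a pole of some order $e$
  dividing $d$.  Then $\ord_Py=-2e/d$, and $\ord_P\dd x=-e-1$ because
  $p\nmid e$.  For $h\ne0$ this gives
  \[\ord_P\omega=e\,(1-2a/d-\deg h)-1.\]
  This integer exceeds $-1$ exactly when $h$ is constant and $a<d/2$.
  Thus the characters in $\Omega$ are those of $S_v$, each occurring
  once.  The characters in its dual $M/\Omega$ are then those of
  $-S_v=S_f$, each occurring once, and $S_f$ is disjoint from $S_v$.
\end{proof}

\begin{lemma}\label{lemma:rules}
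  If $N\subset M$ is a $\Gamma$-stable subspace, then so are $fN$ and
  $vN$, and for $a\in S$,
  \begin{align*}
    H_{pa}\subset fN&\iff a\in S_f\ \text{ and }\ H_a\subset N,\\
    H_{pa}\subset vN&\iff a\in S_f\ \text{ or }\ H_a\subset N.
  \end{align*}
\end{lemma}

\begin{proof}
  The operators $F$ and $V$ commute with $\Gamma$.  This gives the
  stability and, by semilinearity, the inclusions $FH_a\subset H_{pa}$
  and $VH_{pa}\subset H_a$.  By \eqref{eq:Oda} and
  Proposition~\ref{prop:lines},
  \[FH_a=\begin{cases}H_{pa}&\text{if $a\in S_f$,}\\
      0&\text{if $a\in S_v$,}\end{cases}
    \qquad
    VH_{pa}=\begin{cases}0&\text{if $a\in S_f$,}\\
      H_a&\text{if $a\in S_v$.}\end{cases}\]
  The first rule follows because $N$ is the sum of the lines $H_a$
  that it contains.  The second follows because $H_{pa}\subset vN$
  means $VH_{pa}\subset N$.
\end{proof}

\section{Ekedahl--Oort structures of Fermat quotients}\label{s:EO}
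In this section, we compute $wM$ for all words $w$ and read off the
E--O type of the Jacobian $J_d$ of $\CC_d$.

\subsection{Patterns}
For $a\in S$, let $u(a)$ be the letter $f$ if $a\in S_f$ and the
letter $v$ if $a\in S_v$.  For $n\ge0$, define a word of length $n$ by
\[\pat_n(a)=u(p^{n-1}a)\cdots u(pa)\,u(a).\]

\begin{prop}\label{prop:words}
  For every word $w$ of length $n$ and every $a\in S$,
  \[H_{p^na}\subset wM\iff\pat_n(a)\le w.\]
\end{prop}

\begin{proof}
  Both sides are true when $n=0$.  Suppose the assertion holds for
  $w$.  Lemma~\ref{lemma:rules}, applied to the index $p^na$ and the
  $\Gamma$-stable subspace $wM$, gives
  \begin{align*}
    H_{p^{n+1}a}\subset fwM&\iff u(p^na)=f\ \text{ and }\ \pat_n(a)\le w,\\
    H_{p^{n+1}a}\subset vwM&\iff u(p^na)=f\ \text{ or }\ \pat_n(a)\le w.
  \end{align*}
  Since $\pat_{n+1}(a)=u(p^na)\pat_n(a)$, by \eqref{eq:lex} the right
  hand sides say that $\pat_{n+1}(a)\le fw$ and $\pat_{n+1}(a)\le vw$
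  respectively.
\end{proof}

\subsection{The E--O type of $J_d[p]$}
Let $\ell$ be the order of $p$ in $(\Z/d\Z)^\times$.  The
\emph{pattern} of $a\in S$ is $\pat(a)=\pat_\ell(a)$.  List the words
of length $\ell$ as $w_0<w_1<\cdots<w_{2^\ell-1}$, so that $w_j$ is
the binary expansion of $j$ with $f$ for $0$ and $v$ for $1$.  The
\emph{multiplicity} of $w_j$ is
\[\mu_j=\#\{a\in S\mid\pat(a)=w_j\}.\]

\begin{thm}[{=\cite[Thm.~7.3]{PU21}}]\label{thm:main}
  For every prime $p$ and every positive integer $d$ prime to $p$, the
  Ekedahl--Oort type of $J_d[p]$ is
  \[[\nearrow^{\mu_0}\to^{\mu_1}\nearrow^{\mu_2}\cdots
    \to^{\mu_{2^{\ell-1}-1}}].\]
  \textup{(}When $\ell=1$, this means $[\nearrow^{\mu_0}]$.\textup{)}
\end{thm}

\begin{proof}
  Put $N_{-1}=0$ and $N_j=w_jM$.  Since $p^\ell a=a$,
  Proposition~\ref{prop:words} says that
  \[N_j=\bigoplus_{\pat(a)\le w_j}H_a.\]
  Thus $N_j$ arises from $N_{j-1}$ by adding the $\mu_j$ lines $H_a$
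  with $\pat(a)=w_j$.  The last letter of $\pat(a)$ is $u(a)$, so
  these $a$ lie in $S_f$ if $j$ is even and in $S_v$ if $j$ is odd.
  By the first rule of Lemma~\ref{lemma:rules},
  \begin{equation}\label{eq:jump}
    \dim FN_j-\dim FN_{j-1}=
    \begin{cases}\mu_j&\text{if $j$ is even,}\\
      0&\text{if $j$ is odd.}\end{cases}
  \end{equation}

  Every final filtration $(M_i)$ contains all the $N_j$.  As $M_i$
  runs from $N_{j-1}$ to $N_j$, the number $\dim FM_i$ takes $\mu_j$
  steps, each equal to $0$ or $1$.  By \eqref{eq:jump}, these steps
  all equal $1$ if $j$ is even and all equal $0$ if $j$ is odd.
  Finally, $N_{2^{\ell-1}-1}=fv^{\ell-1}M=FM$ has dimension $g$, so
  the indices $j<2^{\ell-1}$ account for exactly
  $\psi_1,\dots,\psi_g$.
\end{proof}

\begin{rem}
  Although the proof did not need it, Proposition~\ref{prop:words}
  also identifies the \emph{canonical filtration}, whose members are
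  $0$ and all the $wM$.  Since $vM=M$, we may append letters $v$ on
  the right of $w$ until its length is $m\ell$ with $m\ge1$.  Then
  $wM$ is the sum of the $H_a$ with $\pat(a)^m\le w$.  The map
  $t\mapsto t^m$ preserves the order, so this sum is one of the $N_j$.
  Hence the canonical filtration is $(N_j)$ with repetitions removed.

  The E--O type can equivalently be defined from this filtration: a
  block $N_j/N_{j-1}$ contributes an increasing run if
  $FN_j\ne FN_{j-1}$ and a constant run otherwise
  \cite[\S4.2.1]{PU21}.  With that definition, the theorem is
  \eqref{eq:jump}, and even the existence of a final filtration is not
  used.
\end{rem}

\subsection{Examples}
\begin{enumerate}
\item Let $p=2$ and $d=9$, so that $\ell=6$.  The patterns beginning
  with $f$ are as follows.
  \[\begin{array}{|c|c|c|c|c|}
      \hline
      a&1&5&3&7\\ \hline
      \pat(a)&fffvvv&ffvvvf&fvfvfv&fvvvff\\ \hline
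      j&7&14&21&28\\ \hline
    \end{array}\]
  The parities of $j$ give the type
  $[\to^1\nearrow^1\to^1\nearrow^1]=[0,1,1,2]$, in agreement with
  \cite{EP13}.
\item Let $p=3$ and $d=8$, so that $\ell=2$ and $S_f=\{5,6,7\}$.
  Lemma~\ref{lemma:rules} gives $fvM=H_2\oplus H_5\oplus H_7$ and
  $ffM=H_5\oplus H_7$.  Thus $\mu_0=2$, $\mu_1=1$, and the type is
  $[1,2,2]$.  Here $F$ interchanges $H_5$ and $H_7$, so neither line
  can be the member $M_1$ of a final filtration.  Sorting the
  eigenlines therefore need not produce a final filtration, and the
  count of dimensions above spares us from constructing one.
\end{enumerate}

\end{document}
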